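\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\boldA}{\mathbf{A}}
\newcommand{\boldB}{\mathbf{B}}
\newcommand{\tbold}{\mathbf{t}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\Cstar}{\mathrm{C}^*}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
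\numberwithin{equation}{section}

\title{A short proof of the CCAP for graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borst proved that a reduced graph product of unital $\Cstar$-algebras has the completely contractive approximation property (CCAP) whenever each vertex algebra has a u.c.p.\ extension for the CCAP. This extended a theorem of Ricard and Xu on free products. We give a short, self-contained proof that needs no Khintchine inequalities and no Haagerup tensor products. The hypothesis makes the approximating maps affine combinations of state-preserving u.c.p.\ maps, and their graph products are then estimated by evaluating a polynomial just outside a triangle on which it is bounded. The proof also shows that the hypothesis itself passes to the graph product, for finite and infinite graphs alike.
\end{abstract}

\maketitle

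\section{Introduction}

Green's graph product of groups \cite{Green} interpolates between the free product and the direct product: a group is placed at each vertex of a simple graph, and the groups at adjacent vertices are made to commute. Caspers and Fima \cite{CF} developed the corresponding construction for operator algebras and showed that it preserves exactness and the Haagerup property.

A $\Cstar$-algebra has the \emph{completely contractive approximation property} (CCAP) if its identity map is a point-norm limit of finite rank complete contractions. Ricard and Xu \cite[Proposition 4.11]{RX} proved the CCAP for reduced free products under the assumption that the approximating maps of the factors are close to state-preserving unital completely positive (u.c.p.) maps. Borst \cite{Borst} calls this \emph{having a u.c.p.\ extension for the CCAP}; see Definition~\ref{def:ext}. The assumption holds for finite-dimensional algebras, and for the reduced algebras of discrete groups \cite{RX} and discrete quantum groups \cite{Freslon} that are weakly amenable with constant $1$. Graph products of such groups were treated by Reckwerdt \cite{Reck}. Our purpose is to give a short proof of the general result, which is due to Borst.

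\begin{thmx}\label{thm:A}
Let $\Gamma$ be a simple graph, and suppose that each of the unital $\Cstar$-algebras $(\boldA_v,\varphi_v)$, $v\in V\Gamma$, has a u.c.p.\ extension for the CCAP. Then so does the reduced graph product $(\calA,\varphi)=*_{v,\Gamma}(\boldA_v,\varphi_v)$. In particular, $\calA$ has the CCAP.
\end{thmx}

In \cite[Theorems 6.1 and 6.2]{Borst} the first conclusion is obtained for finite graphs and the second for all graphs. We also recover the second result of that paper.

\begin{thmx}\label{thm:B}
A von Neumann algebraic graph product of finite-dimensional algebras with faithful states has the wk-$*$ CCAP.
\end{thmx}

We keep the scheme of \cite{RX,Borst}, which goes back to Haagerup \cite{Haagerup}: damp the words of length $d$ by $r^d$, discard the long words, and apply finite rank maps to the letters of the remaining ones. This scheme needs two estimates, which take up most of \cite{Borst}. We prove both differently.

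The first estimate concerns graph products of completely bounded maps on words of bounded length. In \cite{RX} it comes from a two-sided Khintchine inequality. In \cite{Borst} it comes from the Khintchine inequality of Caspers, Klisse and Larsen \cite{CKL} together with a reverse inequality. We observe instead that the approximating maps can be written as $U+\varepsilon(U'-U'')$, where $U,U',U''$ are state-preserving u.c.p.\ maps into the bounded operators on a Hilbert space. On words of bounded length, the graph product of the maps $(1-s-t)U+sU'+tU''$ is a polynomial in $(s,t)$. It is completely contractive on a triangle, and hence almost so at the nearby point $(\varepsilon,-\varepsilon)$. This is Section~\ref{sec:cb}. To our knowledge the argument is new for free products as well.

The second estimate is a polynomial bound for the word-length projections. In \cite{Borst} these are built by inclusion--exclusion from maps indexed by tuples of cliques. In Section~\ref{sec:length} we count the occurrences of one vertex at a time, and then a single shift map suffices. The resulting bound is weaker than the linear bound of \cite{Borst}, but any polynomial is enough for Theorems~\ref{thm:A} and~\ref{thm:B}. The shift, and the passage to the algebras $B(\calH_v)$, are adapted from Haagerup and M\"oller \cite{HM}; see also \cite[Section 3]{RX}. Singling out a vertex is suggested by the amalgamated free product decomposition in \cite{CF} and by the embedding of Coxeter groups in products of trees \cite{DJ}.

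Both arguments use graph products of u.c.p.\ maps. These are known to exist, and we include a short proof in Section~\ref{sec:ucp}. Apart from the construction of the graph product and elementary $\Cstar$-algebra theory, the proof of Theorem~\ref{thm:A} in Section~\ref{sec:main} thus rests only on the theorems of Stinespring and Wittstock.

\section{Preliminaries}

\subsection*{Completely bounded maps and the CCAP}
A state is \emph{GNS-faithful} if its GNS representation is faithful. For a linear map $S:(\boldA,\varphi)\to(\boldB,\psi)$ between $\Cstar$-algebras with states, let $\|S\|_2\in[0,\infty]$ be its norm from $L_2(\boldA,\varphi)$ to $L_2(\boldB,\psi)$. Put $S^\dagger(a)=S(a^*)^*$, and call $S$ \emph{Hermitian} if $S=S^\dagger$. Then $\|S^\dagger\|_{cb}=\|S\|_{cb}$, while $\|S^\dagger\|_2$ is the norm of $S$ from $L_2(\boldA^{op},\varphi)$ to $L_2(\boldB^{op},\psi)$. A state-preserving u.c.p.\ map $U$ has $\|U\|_2\le1$ by the Schwarz inequality.

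\begin{definition}[{\cite[Section 6]{Borst}}]\label{def:ext}
A unital $\Cstar$-algebra $\boldA$ with a GNS-faithful state $\varphi$ \emph{has a u.c.p.\ extension for the CCAP} if there are a unital inclusion $\boldA\subseteq\boldB$, a GNS-faithful state $\psi$ on $\boldB$ extending $\varphi$, and nets of state-preserving maps $V_j:\boldA\to\boldA$ and $U_j:\boldA\to\boldB$ such that
\begin{enumerate}
\item $V_j$ has finite rank, $V_j\to\Id$ pointwise, and $\limsup_j\|V_j\|_{cb}=1$;
\item $U_j$ is u.c.p.;
\item $\|V_j-U_j\|_{cb}$, $\|V_j-U_j\|_2$ and $\|(V_j-U_j)^\dagger\|_2$ tend to $0$.
\end{enumerate}
\end{definition}

The maps $V_j/\|V_j\|_{cb}$ then show that $\boldA$ has the CCAP. The \emph{wk-$*$ CCAP} of a von Neumann algebra is defined like the CCAP, with normal maps and pointwise $\sigma$-weak convergence.

We use Wittstock's decomposition theorem in the following form.

\begin{theorem}[{\cite{Wittstock}, \cite[Theorem 8.5]{Paulsen}}]\label{thm:witt}
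Let $\boldA$ be a unital $\Cstar$-algebra and let $S:\boldA\to B(\calK)$ be a Hermitian complete contraction. There is a completely positive map $\Psi:\boldA\to B(\calK)$ with $\Psi(1)\le1$ such that $\Psi+S$ and $\Psi-S$ are completely positive.
\end{theorem}

\subsection*{Graph products of operator algebras}
We recall the construction from \cite{CF}. Throughout, $\Gamma$ is a simple graph, possibly infinite.

\subsubsection*{Words}
A \emph{shuffle} of a word in the alphabet $V\Gamma$ is a sequence of exchanges of two consecutive letters that are adjacent in $\Gamma$. A word is \emph{reduced} if no shuffle makes two equal letters consecutive. Let $W$ be the set of reduced words up to shuffles, including the empty word. We write $|\ww|$ for the length of $\ww$ and $|\ww|_v$ for the number of occurrences of $v$. A letter of $\ww$ is \emph{initial} if a shuffle brings it to the front. The initial letters of a word are pairwise adjacent.

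\subsubsection*{The Hilbert spaces}
Let $(\calK_v,\xi_v)_{v\in V\Gamma}$ be Hilbert spaces with unit vectors, and put $\mathring\calK_v=\xi_v^\perp$. We always equip $B(\calK_v)$ with the vector state of $\xi_v$, and we call an element \emph{centered} if the state vanishes on it. The Fock space is
\[
\calF(\calK)=\bigoplus_{\ww\in W}\mathring\calK_\ww,\qquad
\mathring\calK_{w_1\cdots w_n}=\mathring\calK_{w_1}\otimes\cdots\otimes\mathring\calK_{w_n}.
\]
Here the empty word contributes $\CC\Omega$, and the spaces of shuffled words are identified by permuting the legs. For $\eta\in\mathring\calK_\uu$ and $\mu\in\mathring\calK_\ww$ we put $\eta\cdot\mu=\eta\otimes\mu\in\mathring\calK_{\uu\ww}$ if the concatenation $\uu\ww$ is reduced, and $\eta\cdot\mu=0$ otherwise. This product is associative, with unit $\Omega$.

Let $P_v$ be the projection onto the sum of those $\mathring\calK_\ww$ for which $\ww$ has $v$ as an initial letter. Then
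\begin{equation}\label{eq:orth}
P_uP_v=0\quad\text{if $u$ and $v$ are distinct and not adjacent.}
\end{equation}
We identify $\calK_v\otimes P_v^\perp\calF(\calK)$ with $\calF(\calK)$ by $\xi_v\otimes\eta\mapsto\eta$ and $h\otimes\eta\mapsto h\cdot\eta$ for $h\in\mathring\calK_v$. Then $\lambda_v(a)=a\otimes1$ is a representation of $B(\calK_v)$ on $\calF(\calK)$. The ranges of $\lambda_u$ and $\lambda_v$ commute when $u$ and $v$ are adjacent. We omit $\lambda_v$ from the notation. A \emph{reduced operator} of type $\ww=w_1\cdots w_n\in W$ and length $n$ is a product $a_1\cdots a_n$ of centered elements $a_i\in B(\calK_{w_i})$, the empty product being $1$. It maps $\Omega$ to $a_1\xi_{w_1}\otimes\cdots\otimes a_n\xi_{w_n}$.

\subsubsection*{The operator algebras}
From now on $\boldA_v$ is a unital $\Cstar$-algebra with a GNS-faithful state $\varphi_v$, acting on its GNS space $(\calH_v,\xi_v)$, and $\calF=\calF(\calH)$. The \emph{reduced graph product} $\calA\subseteq B(\calF)$ is the $\Cstar$-algebra generated by the $\boldA_v$, with the vector state $\varphi$ of $\Omega$. This vector is cyclic, so $\calF=L_2(\calA,\varphi)$ and $\varphi$ is GNS-faithful. For von Neumann algebras with normal states, the von Neumann algebraic graph product is $\calA''$.

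By a reduced operator \emph{of $\calA$} we mean one with all $a_i\in\boldA_{w_i}$. Every product of elements of the $\boldA_v$ is a linear combination of these. Indeed, split each factor into a scalar and a centered part, multiply two factors from the same vertex whenever a shuffle makes them consecutive, and use induction on the length. We write $\calA_{\le n}$ for the closed span of the reduced operators of $\calA$ of length at most $n$.

\subsubsection*{Creation, diagonal and annihilation operators}
Let $p$ be the projection of $\calK_v$ onto $\mathring\calK_v$, which acts on $\calF(\calK)$ as $P_v$. A centered $a\in B(\calK_v)$ is the sum of the three centered operators
\[
a^+=pap^\perp,\qquad a^0=pap,\qquad a^-=p^\perp ap.
\]
On the Fock space $a^+\eta=(a\xi_v)\cdot\eta$. The operators $a^0$ and $a^-$ vanish on $P_v^\perp\calF(\calK)$, and for $h\in\mathring\calK_v$ and $\eta\in P_v^\perp\calF(\calK)$ we have
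\[
a^0(h\cdot\eta)=(pah)\cdot\eta,\qquad a^-(h\cdot\eta)=\langle ah,\xi_v\rangle\eta.
\]
A reduced operator $a_1\cdots a_n$ is the sum of the \emph{monomials} $a_1^{\sigma_1}\cdots a_n^{\sigma_n}$ over all signs $\sigma\in\{+,0,-\}^n$. We call a monomial \emph{ordered} if its signs read $+\cdots+\,0\cdots0\,-\cdots-$ and the letters with sign $0$ are pairwise adjacent. The next lemma is a form of \cite[Fact 2.6]{RX} and \cite[Proposition 2.6]{CKL}.

\begin{lemma}\label{lem:order}
Fix a reduced word $w_1\cdots w_n$ and signs $\sigma$. Either the monomial $a_1^{\sigma_1}\cdots a_n^{\sigma_n}$ vanishes for all choices of the spaces $\calK_v$ and of the centered $a_i$, or there is a shuffle that makes it ordered.
\end{lemma}

\begin{proof}
Suppose that, after some shuffle, a letter with sign $0$ or $-$ is immediately followed by a non-adjacent letter with sign $+$ or $0$. The two letters are distinct because the word is reduced, so the monomial vanishes by \eqref{eq:orth}. If this never happens, then consecutive letters with signs $(0,+)$, $(-,+)$, $(-,0)$ or $(0,0)$ can always be exchanged. So we can sort the signs. We can then permute the letters with sign $0$ arbitrarily, which shows that they are pairwise adjacent.
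\end{proof}

\section{Graph products of u.c.p.\ maps}\label{sec:ucp}

The \emph{graph product} $*_{v,\Gamma}\theta_v$ of unital state-preserving maps $\theta_v:\boldA_v\to B(\calK_v)$ is prescribed on the reduced operators of $\calA$ by
\[
a_1\cdots a_n\longmapsto\theta_{w_1}(a_1)\cdots\theta_{w_n}(a_n)\in B(\calF(\calK)).
\]
That this gives a well-defined linear map is part of the assertion in Proposition~\ref{prop:ucp} and in Theorem~\ref{thm:cb}. We begin with compressions.

\begin{lemma}\label{lem:compress}
Let $\xi_v\in\calK_v\subseteq\calL_v$ be inclusions of Hilbert spaces, and let $a_1\cdots a_n$ be a reduced operator on $\calF(\calL)$. Its compression to $\calF(\calK)$ is $b_1\cdots b_n$, where $b_i$ is the compression of $a_i$ to $\calK_{w_i}$.
\end{lemma}

\begin{proof}
The compression of $a_i^\sigma$ is $b_i^\sigma$, so by Lemma~\ref{lem:order} it suffices to treat ordered monomials. Let $\iota:\calF(\calK)\to\calF(\calL)$ be the inclusion. The formula for $a^-$ gives $a_i^-\iota=\iota b_i^-$. Applying this to $a_i^*$ and taking adjoints gives $\iota^*a_i^+=b_i^+\iota^*$. This leaves the product of the factors with sign $0$. On each $\mathring\calL_\ww$ this product either vanishes or has its factors acting on distinct legs. Its compression is therefore the product of the compressions.
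\end{proof}

For free products the next result is due to Choda \cite{Choda} and Blanchard and Dykema \cite{BD}. For graph products see \cite{CF} and \cite[Proposition 4.2]{Borst}. We follow the strategy of \cite{BD}.

\begin{proposition}\label{prop:ucp}
If the maps $\theta_v:\boldA_v\to B(\calK_v)$ are state-preserving and u.c.p., then $*_{v,\Gamma}\theta_v$ defines a u.c.p.\ map $\calA\to B(\calF(\calK))$. It is a $*$-homomorphism if all $\theta_v$ are.
\end{proposition}

\begin{proof}
By Stinespring's theorem, $\theta_v$ is the compression of a unital representation $\pi_v$ on some $\calL_v\supseteq\calK_v$. By Lemma~\ref{lem:compress} it suffices to show that the $\pi_v$ extend to a representation of $\calA$ on $\calF(\calL)$. Let $\boldA$ be the universal unital $*$-algebra generated by unital copies of the $\boldA_v$ that commute at adjacent vertices. As above, it is spanned by reduced products. It has representations $\lambda$ on $\calF$ and $\pi$ on $\calF(\calL)$, and we must show that $\|\pi(x)\|\le\|\lambda(x)\|$.

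Identify $\overline{\pi_v(\boldA_v)\xi_v}$ with $\calH_v$, and let $\calH_v'$ be its orthogonal complement in $\calL_v$. Call a pure tensor of unit vectors in $\calF(\calL)$ a \emph{root} if each of its initial legs lies in the corresponding $\calH_v'$. In particular $\Omega$ is a root. The roots form a cyclic set for $\pi$. Indeed, the pure tensors with every leg in some $\mathring\calH_v$ or $\calH_v'$ are total. If such a tensor is not a multiple of a root, it equals $h\cdot\eta$ with $h\in\mathring\calH_v$ and $P_v\eta=0$. It is then a limit of vectors $\pi(a)\eta$ with $a\in\boldA_v$ centered, and induction on the length applies.

Let $\eta$ be a root, with initial legs $\eta_v$ for $v\in C$, and let $\omega_v$ be the vector state of $\eta_v$ on $\boldA_v$. Since $\calH_v'$ is invariant and orthogonal to $\xi_v$, all annihilation operators $\pi_u(a)^-$, $u\in V\Gamma$, vanish on $\eta$. So for a reduced product $x=a_1\cdots a_n$, Lemma~\ref{lem:order} shows that only the monomial with all signs $0$ contributes to $\langle\pi(x)\eta,\eta\rangle$. Thus
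\[
\langle\pi(x)\eta,\eta\rangle=
\begin{cases}
\prod_i\omega_{w_i}(a_i)&\text{if all }w_i\in C,\\
0&\text{otherwise.}
\end{cases}
\]
The vertices of $C$ are pairwise adjacent, so the words with letters in $C$ span a copy of $\bigotimes_{v\in C}\calH_v$ in $\calF$. Apply Lemma~\ref{lem:compress} to the subspaces $\calH_v$ for $v\in C$ and $\CC\xi_v$ for $v\notin C$. It shows that the compression of $\lambda(x)$ to this copy is the elementary tensor formed by the $a_i$ in the first case, and $0$ in the second. Hence the compression maps $\calA$ into the minimal tensor product $\bigotimes_{v\in C}\boldA_v$. Composing it with $\bigotimes_{v\in C}\omega_v$ gives a state $\omega$ on $\calA$ with $\langle\pi(x)\eta,\eta\rangle=\omega(\lambda(x))$ for all $x\in\boldA$. Therefore
\[
\|\pi(x)\pi(y)\eta\|^2=\omega(\lambda(y^*x^*xy))\le\|\lambda(x)\|^2\,\|\pi(y)\eta\|^2\qquad(x,y\in\boldA).
\]
So $\pi(x)$ has norm at most $\|\lambda(x)\|$ on the cyclic subspace of each root. As the roots form a cyclic set, the direct sum of the restrictions to these subspaces is a faithful, hence isometric, representation of the $\Cstar$-algebra $\overline{\pi(\boldA)}$. This gives $\|\pi(x)\|\le\|\lambda(x)\|$.
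\end{proof}

For a finite set $F\subseteq V\Gamma$ and $0<r\le1$, let $\calT_{F,r}:\calA\to\calA$ be the graph product of the maps $r\Id+(1-r)\varphi_v(\cdot)1$ for $v\in F$ and $\varphi_v(\cdot)1$ for $v\notin F$. This map is u.c.p. It multiplies a reduced operator of type $\ww$ by $r^{|\ww|}$ if all letters of $\ww$ lie in $F$, and by $0$ otherwise.

\section{Polynomial bounds for word-length projections}\label{sec:length}

In this section we show that $\calT_{F,r}$ can be truncated to short words with a small error in the cb-norm.

\subsection{Counting one vertex}
Fix $v\in V\Gamma$. We say that an ordered monomial on $\calF$ has \emph{bidegree} $(k,l)$ if, among its factors at the vertex $v$, exactly $k$ have sign $+$ or $0$ and exactly $l$ have sign $0$ or $-$. At most one of these factors has sign $0$. So if the monomial has type $\ww$, then
\begin{equation}\label{eq:bidegree}
k+l\in\{|\ww|_v,\ |\ww|_v+1\}.
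\end{equation}

\begin{lemma}\label{lem:bidegree}
For $k,l\ge0$ there is a map $\Pi_{k,l}$ on $B(\calF)$ with $\|\Pi_{k,l}\|_{cb}\le2$ that fixes the ordered monomials of bidegree $(k,l)$ and vanishes on those of any other bidegree.
\end{lemma}

\begin{proof}
Call $\tbold\in W$ a \emph{tail} if $|\tbold|_v=1$ and $v$ is its only initial letter. Every $\ww\in W$ containing $v$ is in exactly one way a concatenation $\uu\tbold$ with $\tbold$ a tail. For existence, take such a factorization with $|\tbold|_v=1$ and $\tbold$ as short as possible. For uniqueness, note that each letter of a tail other than $v$ is preceded in the tail by a letter that it cannot pass. Following such letters backwards, we end at $v$. So $\tbold$ consists of the last $v$ of $\ww$ and exactly those letters that stay behind it under all shuffles.

We may thus define a partial isometry $J:\calF\to\calF\otimes\calF$ that vanishes on the words without $v$ and identifies $\mathring\calH_{\uu\tbold}$ with $\mathring\calH_\uu\otimes\mathring\calH_\tbold$. We have $J^*(\eta\otimes\mu)=\eta\cdot\mu$ for all pure tensors $\eta,\mu$ such that the word of $\mu$ is a tail. Put
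\[
\rho(x)=J^*(x\otimes1)J\qquad(x\in B(\calF)).
\]
Let $Q_m$ be the projection onto the sum of the $\mathring\calH_\ww$ with $|\ww|_v=m$. The map $\rho$ is a normal complete contraction, and $\rho(Q_kxQ_l)=Q_{k+1}\rho(x)Q_{l+1}$. Define
\[
\Pi_{k,l}(x)=\sum_{m\ge0}\rho^m\bigl(Q_k(x-\rho(x))Q_l\bigr).
\]
The $m$-th term lies in $Q_{k+m}B(\calF)Q_{l+m}$, so the terms have orthogonal supports and orthogonal ranges. Hence the sum converges strongly and $\|\Pi_{k,l}\|_{cb}\le2$.

Let $y$ be an ordered monomial of bidegree $(k,l)$. Counting the legs at $v$ gives $yQ_m=0$ for $m<l$, and $yQ_l=Q_kyQ_l$. We claim that
\begin{equation}\label{eq:shift}
\rho(yQ_m)=yQ_{m+1}\qquad(m\ge l).
\end{equation}
This amounts to $y(\eta\cdot\mu)=(y\eta)\cdot\mu$ for pure tensors $\eta\in\mathring\calH_\uu$ and $\mu\in\mathring\calH_\tbold$, where $\tbold$ is a tail, $\uu\tbold$ is reduced and $|\uu|_v\ge l$. Apply the factors of $y$ from right to left. Those with sign $-$ or $0$ come first, and each acts on an initial leg. The only leg of $\mu$ that can become initial is its leg at $v$, and only after all legs of $\eta$ at $v$ have been removed. But whenever one of the $l$ factors at $v$ with sign $-$ or $0$ is applied, at most $l-1$ such legs have been removed. So the factors with sign $-$ or $0$ act on $\eta$ alone. The factors with sign $+$ commute with right multiplication by $\mu$, by associativity. This proves \eqref{eq:shift}.

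Since $y=\sum_{m\ge l}yQ_m$, it follows that $y-\rho(y)=yQ_l=Q_kyQ_l$. Therefore $\Pi_{k',l'}(y)=0$ for $(k',l')\ne(k,l)$, and $\Pi_{k,l}(y)=\sum_{m\ge0}yQ_{l+m}=y$.
\end{proof}

A u.c.p.\ map now separates the two cases in \eqref{eq:bidegree}.

\begin{proposition}\label{prop:vertex}
For $d\ge0$ there is a map $\calP_{v,d}:\calA\to\calA$ with $\|\calP_{v,d}\|_{cb}\le24(d+2)^2$ that fixes the reduced operators of type $\ww$ when $|\ww|_v=d$ and vanishes on them otherwise.
\end{proposition}

\begin{proof}
Replacing each $\boldA_u$ by $B(\calH_u)$ does not change $\calF$, and the map for the larger graph product restricts to the required one. So we may assume that all monomials are reduced operators of $\calA$. Then $\Pi_d=\sum_{k+l=d}\Pi_{k,l}$ maps $\calA$ into itself, and $\|\Pi_d\|_{cb}\le2(d+1)$.

Let $0<r<1$, and let $T$ be the graph product of $r\Id+(1-r)\varphi_v(\cdot)1$ at $v$ and the identity maps at the other vertices. It is u.c.p.\ and multiplies reduced operators of type $\ww$ by $r^{|\ww|_v}$. Put
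\[
\calP_{v,d}=\frac{(r^d\Id-rT)\,\Pi_d+(T-r^{d+1}\Id)\,\Pi_{d+1}}{r^d(1-r)}.
\]
Consider an ordered monomial of type $\ww$ and bidegree $(k,l)$, and use \eqref{eq:bidegree}.
\begin{itemize}
\item If $k+l=d$, then $|\ww|_v$ is $d$ or $d-1$, and $\calP_{v,d}$ multiplies the monomial by $1$ or $0$ respectively.
\item If $k+l=d+1$, then $|\ww|_v$ is $d$ or $d+1$, and the factor is again $1$ or $0$.
\item Otherwise $|\ww|_v\ne d$ and the factor is $0$.
\end{itemize}
By Lemma~\ref{lem:order}, $\calP_{v,d}$ acts on reduced operators as required. The numerator has cb-norm at most $8(d+2)$. For $r=\frac{d+1}{d+2}$ we have $r^{-d}(1-r)^{-1}\le3(d+2)$, which gives the bound.
\end{proof}

\subsection{Truncation}

\begin{theorem}\label{thm:truncate}
Let $F\subseteq V\Gamma$ be finite and $0<r<1$. For $n\ge0$ there is a completely bounded map $\calT_{F,r,n}:\calA\to\calA_{\le n}$ that agrees with $\calT_{F,r}$ on reduced operators of length at most $n$ and vanishes on longer ones. Moreover,
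\[
\lim_{n\to\infty}\|\calT_{F,r}-\calT_{F,r,n}\|_{cb}=0.
\]
\end{theorem}

\begin{proof}
Put $\calP_{F,d}=\calT_{F,1}\circ\sum\prod_{v\in F}\calP_{v,d_v}$, where the sum runs over all families $(d_v)_{v\in F}$ of non-negative integers with sum $d$. This map fixes the reduced operators of length $d$ with all letters in $F$, and vanishes on those of any other type. By Proposition~\ref{prop:vertex},
\[
\|\calP_{F,d}\|_{cb}\le\bigl(24(d+2)^3\bigr)^{|F|}.
\]
So $\sum_dr^d\calP_{F,d}$ converges in the cb-norm. Its sum is $\calT_{F,r}$, since the two maps agree on reduced operators. Let $\calT_{F,r,n}$ be the partial sum over $d\le n$.
\end{proof}

This already settles the finite-dimensional case.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\calM=\calA''$. As the states $\varphi_v$ are faithful, $\Omega$ is separating for $\calM$ \cite{CF}. The map $\calT_{F,r,n}$ has finite rank, and $\calT_{F,r,n}(x)\Omega=Rx\Omega$, where $R$ is $r^{|\ww|}$ on $\mathring\calH_\ww$ if $\ww$ has length at most $n$ and all its letters in $F$, and $0$ otherwise. The same formula extends $\calT_{F,r,n}$ to a normal finite rank map on $\calM$. By Kaplansky's density theorem the extension has the same cb-norm. Let $F$ exhaust $V\Gamma$ and $r\to1$, and let $n\to\infty$ so fast that $\|\calT_{F,r,n}\|_{cb}\to1$. Then $R\to1$ strongly. Since $\Omega$ is cyclic for $\calM'$, it follows that $\calT_{F,r,n}(x)\to x$ boundedly and strongly for all $x\in\calM$. It remains to divide by the cb-norms.
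\end{proof}

\section{Graph products of completely bounded maps on $\calA_{\le n}$}\label{sec:cb}

We first show that a bound on both the cb-norm and the $L_2$-norm allows a state-preserving version of Wittstock's decomposition.

\begin{lemma}\label{lem:decompose}
Let $(\boldA,\varphi)$ be a unital $\Cstar$-algebra with a GNS-faithful state, and equip $B(\calK)$ with the state of a unit vector $\zeta$. Let $S:\boldA\to B(\calK)$ be a Hermitian map with centered values such that $S(1)=0$, $\|S\|_{cb}\le1$ and $\|S\|_2\le1$. Then $S=U'-U''$ for some state-preserving u.c.p.\ maps $U',U'':\boldA\to B(\calK)$.
\end{lemma}

\begin{proof}
Write $S(a)=S(a)^++S(a)^0+S(a)^-$. Theorem~\ref{thm:witt} gives a completely positive map $\Psi_0:\boldA\to B(\zeta^\perp)\subseteq B(\calK)$ with $\Psi_0(1)\le1$ such that both maps $a\mapsto\Psi_0(a)\pm S(a)^0$ are completely positive.

For the other two corners, let $(\calH,\xi)$ be the GNS space of $\varphi$, and define contractions $X,Y:\calH\to\calK$ by
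\[
X(a\xi)=S(a)\zeta,\qquad Yh=\langle h,\xi\rangle\zeta.
\]
Their ranges lie in $\zeta^\perp$ and $\CC\zeta$ respectively. Hence $\Psi_1(a)=XaX^*+YaY^*$ satisfies $\Psi_1(1)\le1$ and $\langle\Psi_1(a)\zeta,\zeta\rangle=\varphi(a)$. We have $XaY^*=S(a)^+$, and since $S$ is Hermitian also $YaX^*=S(a)^-$. So both maps
\[
a\longmapsto\Psi_1(a)\pm\bigl(S(a)^++S(a)^-\bigr)=(Y\pm X)\,a\,(Y\pm X)^*
\]
are completely positive.

Put $\Psi=\frac12(\Psi_0+\Psi_1)$. Then $\Psi\pm\frac12S$ are completely positive, $\Psi(1)\le1$, and $\langle\Psi(a)\zeta,\zeta\rangle=\frac12\varphi(a)$. It follows that the two maps
\[
a\longmapsto\Psi(a)\pm\tfrac12S(a)+\varphi(a)(1-\Psi(1))
\]
are u.c.p.\ and state-preserving. Their difference is $S$.
\end{proof}

\begin{theorem}\label{thm:cb}
For each $n\ge0$ there is a constant $c_n$, depending only on $n$, with the following property. Let $0<\varepsilon\le1$. For $v\in V\Gamma$ let $U_v,V_v:\boldA_v\to B(\calK_v)$ be unital, Hermitian and state-preserving maps, with $U_v$ completely positive and
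\[
\|V_v-U_v\|_{cb}\le\varepsilon,\qquad\|V_v-U_v\|_2\le\varepsilon.
\]
Put $U=*_{v,\Gamma}U_v$. Then $V=*_{v,\Gamma}V_v$ defines a map $\calA_{\le n}\to B(\calF(\calK))$, and
\[
\|V-U|_{\calA_{\le n}}\|_{cb}\le c_n\varepsilon.
\]
\end{theorem}

\begin{proof}
Let $\Delta=\{(s,t):s,t\ge0,\ s+t\le1\}$. The complex polynomials in $(s,t)$ of degree at most $n$ form a finite-dimensional space. On it, the supremum norm over $\Delta$ is equivalent to the $\ell_1$-norm of the coefficients. So there is $c_n$ such that all these polynomials $f$ satisfy
\begin{equation}\label{eq:poly}
|f(\varepsilon,-\varepsilon)-f(0,0)|\le c_n\varepsilon\sup_\Delta|f|\qquad(0<\varepsilon\le1).
\end{equation}
By the Hahn--Banach theorem the same holds for polynomials with coefficients in a normed space.

By Lemma~\ref{lem:decompose} we have $V_v-U_v=\varepsilon(U_v'-U_v'')$ with $U_v',U_v''$ state-preserving and u.c.p. Put
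\[
\theta_v^{s,t}=(1-s-t)U_v+sU_v'+tU_v''.
\]
Then $\theta_v^{0,0}=U_v$ and $\theta_v^{\varepsilon,-\varepsilon}=V_v$, and $\theta_v^{s,t}$ is state-preserving and u.c.p.\ for $(s,t)\in\Delta$.

Let $x=\sum_im_i\otimes x_i$ be a finite sum, where the $m_i$ are scalar matrices and each $x_i$ is a reduced operator of $\calA$ of length at most $n$, with a fixed factorization. Let $f(s,t)$ be the result of applying the maps $\theta_v^{s,t}$ to all factors of all $x_i$ in this sum. This is a polynomial of degree at most $n$. By Proposition~\ref{prop:ucp} we have $\|f(s,t)\|\le\|x\|$ on $\Delta$, and $f(0,0)=(\Id\otimes U)(x)$. So \eqref{eq:poly} gives
\[
\|f(\varepsilon,-\varepsilon)-(\Id\otimes U)(x)\|\le c_n\varepsilon\|x\|.
\]
Now $f(\varepsilon,-\varepsilon)$ is the prescribed value of $(\Id\otimes V)(x)$. The inequality shows that it vanishes when $x=0$. Thus $V$ is well defined, and it extends to $\calA_{\le n}$ with the stated bound.
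\end{proof}

\section{Permanence of u.c.p.\ extensions for the CCAP}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For each $v$ take $(\boldB_v,\psi_v)$, $(V_{v,j})_j$ and $(U_{v,j})_j$ as in Definition~\ref{def:ext}. Put $\calK_v=L_2(\boldB_v,\psi_v)\supseteq\calH_v$, and let $(\calB,\psi)$ be the reduced graph product of the $\boldB_v$, acting on $\calF(\calK)$. By Proposition~\ref{prop:ucp}, the inclusions $\boldA_v\subseteq\boldB_v$ induce a state-preserving unital $*$-homomorphism $\calA\to\calB$. By Lemma~\ref{lem:compress}, compression to $\calF$ is a left inverse for it. So we may regard $\calA$ as a subalgebra of $\calB$.

We may assume that each $V_{v,j}$ is unital and Hermitian. Indeed, replace it by
\[
a\longmapsto\varphi_v(a)1+\tfrac12(V_{v,j}+V_{v,j}^\dagger)(a-\varphi_v(a)1).
\]
These maps are state-preserving, have finite rank and converge pointwise to the identity. The same formula leaves $U_{v,j}$ unchanged, and $a\mapsto a-\varphi_v(a)1$ has cb-norm at most $2$ and $L_2$-norm at most $1$. So condition (3) of Definition~\ref{def:ext} still holds.

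Let $\calX$ be a finite set of reduced operators of $\calA$, with fixed factorizations, and let $0<\delta<1$. We make the following choices, in this order.
\begin{enumerate}
\item[(a)] Choose a finite $F\subseteq V\Gamma$ containing all letters that occur in $\calX$, and $0<r<1$ with $\|\calT_{F,r}(x)-x\|<\delta$ for $x\in\calX$.
\item[(b)] By Theorem~\ref{thm:truncate}, choose $n$ exceeding all lengths in $\calX$ such that $r^n<\delta$ and $\|\calT_{F,r}-\calT_{F,r,n}\|_{cb}<\delta$.
\item[(c)] Choose $0<\varepsilon\le1$ with $c_n\varepsilon<\delta$ and $(1+\varepsilon)^n-1<\delta$.
\item[(d)] For $v\in F$ choose $(V_v,U_v)=(V_{v,j},U_{v,j})$ so far along the nets that $\|V_v-U_v\|_{cb}\le\varepsilon$, $\|V_v-U_v\|_2\le\varepsilon$, and
\[
\|V_{w_1}(a_1)\cdots V_{w_d}(a_d)-x\|<\delta\quad\text{for }x=a_1\cdots a_d\in\calX.
\]
For $v\notin F$ put $V_v=U_v=\varphi_v(\cdot)1$.
\end{enumerate}
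Let $U:\calA\to\calB$ and $V:\calA_{\le n}\to\calA$ be the graph products given by Proposition~\ref{prop:ucp} and Theorem~\ref{thm:cb}, and put
\[
D=V\circ\calT_{F,r,n}:\calA\to\calA,\qquad E=U\circ\calT_{F,r}:\calA\to\calB.
\]
Both maps are unital, Hermitian and state-preserving, as one sees on reduced operators, and $E$ is u.c.p. The range of $D$ lies in the span of the products of at most $n$ elements of the finite-dimensional spaces $V_v(\boldA_v)$, $v\in F$. So $D$ has finite rank. By (a) and (d),
\begin{equation}\label{eq:pointwise}
\|D(x)-x\|<2\delta\qquad(x\in\calX).
\end{equation}
By Theorem~\ref{thm:cb}, (b) and (c),
\begin{equation}\label{eq:cb}
\|D-E\|_{cb}\le c_n\varepsilon\,\|\calT_{F,r,n}\|_{cb}+\|\calT_{F,r,n}-\calT_{F,r}\|_{cb}\le3\delta.
\end{equation}

On the $L_2$-spaces, $D-E$ acts as a direct sum of operators $\mathring\calH_\ww\to\mathring\calK_\ww$. The summand for $\ww=w_1\cdots w_d$ is
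\[
r^d\,(V_{w_1}\otimes\cdots\otimes V_{w_d}-U_{w_1}\otimes\cdots\otimes U_{w_d})
\]
if $d\le n$, and $-r^d\,U_{w_1}\otimes\cdots\otimes U_{w_d}$ if $d>n$. Since $\|U_v\|_2\le1$, its norm is at most $(1+\varepsilon)^n-1$ in the first case and at most $r^n$ in the second. As $D-E$ is Hermitian, we obtain
\begin{equation}\label{eq:L2}
\|(D-E)^\dagger\|_2=\|D-E\|_2\le\delta.
\end{equation}

Finally, regard $D$ and $E$ as nets indexed by the pairs $(\calX,\delta)$. By \eqref{eq:cb} we have $1\le\|D\|_{cb}\le1+3\delta$. The reduced operators span a dense subspace of $\calA$, so \eqref{eq:pointwise} implies that $D\to\Id$ pointwise. Together with \eqref{eq:cb} and \eqref{eq:L2}, this verifies Definition~\ref{def:ext} for $(\calA,\varphi)$. In particular, $\calA$ has the CCAP.
\end{proof}

\end{document}
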